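\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[Solvability of exterior Hessian quotient equations]{Necessary and sufficient conditions for classical solvability of the exterior Dirichlet problem for Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the obstacles outside which the Hessian quotient equation $S_k/S_l=g$ has classical admissible solutions for all boundary data. They need not be star-shaped, or even connected. For $k=2$ they are exactly the strictly mean convex sets that span no minimal hypersurface in their exterior. When $g=1+O(|x|^{-s})$ with $s>1/2$, and more generally under a Kato type condition, the asymptotic gradient can be prescribed if and only if this is possible for the linearized equation. When $g=1+o(|x|^{-1})$, this is equivalent to the convergence of a dipole integral. The asymptotic Hessian can be prescribed for every $s>0$, and the asymptotic constant has a sharp threshold.
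\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the problem
\begin{equation}\label{eq:P}
\begin{cases}
S_{k,l}(D^2u):=\dfrac{S_k(D^2u)}{S_l(D^2u)}=g(x)&\text{in }E:=\R^n\setminus\overline\Omega,\\[4pt]
u=\phi&\text{on }\partial\Omega,\\
\lambda(D^2u)\in\Gamma_k&\text{in }E,
\end{cases}
\end{equation}
with $n\ge3$ and $0\le l<k\le n$. Here $S_m(M)=\sigma_m(\lambda(M))$ is the $m$-th elementary symmetric function of the eigenvalues of $M$, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. For $k=1$ the problem is linear, so we assume $k\ge2$.

For the Monge--Amp\`ere equation outside a strictly convex set, Caffarelli and Li \cite{CL} found solutions asymptotic to $\frac12x^TAx+b\cdot x+c$ for all large $c$. Bao, Li, and Zhang \cite{BLZ} allowed $g=1+O(|x|^{-s})$ with $s>2$, and Li and Lu \cite{LiLu} showed that there is a sharp threshold for $c$. Liu and Bao \cite{LiuBao} studied the behavior at infinity of solutions when $g$ converges more slowly.

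Viscosity solutions outside strictly convex sets were obtained for Hessian equations in \cite{BLL} and for Hessian quotient equations in \cite{LiLi,JLL,DBW}. Li and Xiao \cite{LX} constructed smooth solutions of the $k$-Hessian equation outside star-shaped, strictly $(k-1)$-convex domains. Bao and Jiang \cite{BJ} reached all admissible $A$ by working in the metric of the linearized operator.

The work closest to ours is that of Liao and Bao \cite{LB}. They solve \eqref{eq:P} classically, with $D^2u\to A$ and $Du-Ax\to b$, under two sufficient conditions. The domain is strictly star-shaped and strictly $(k-1)$-convex. The source is bounded in $C^2$ and satisfies a tail condition $(\mathrm H_A)$, which requires in particular that
\begin{equation}\label{eq:HA}
|g(x)-g_0(|x|_A)|\le\varepsilon(|x|_A),\qquad
\int^\infty r\bigl(|g_0-1|+\varepsilon\bigr)^2dr<\infty,\qquad
\int^\infty r\varepsilon\,dr<\infty
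\end{equation}
for some functions $g_0,\varepsilon$ of the radius $|x|_A$ defined below. We replace both conditions by necessary and sufficient ones.

A $C^2$ function is \emph{admissible} if the eigenvalues of its Hessian lie in $\Gamma_k$. A \emph{solution} of \eqref{eq:P} always means a solution in $C^2(\overline E)$. An oriented hypersurface is \emph{strictly $(k-1)$-convex} if its principal curvatures lie in $\Gamma_{k-1}$; spheres with the outer normal have positive curvatures. We orient $\partial\Omega$ by the normal $\nu$ pointing into $E$.

\smallskip
\noindent\emph{Standing assumptions.} Fix an integer $q\ge4$ and $0<\alpha<1$.
\begin{itemize}
\item $\Omega$ is a nonempty bounded open set with $C^{q,\alpha}$ boundary, possibly disconnected, and $E$ is connected.
\item $g\in C^{q-2,\alpha}_{\rm loc}(\overline E)$ is positive, is uniformly H\"older continuous with some exponent, and tends to $1$ at infinity.
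\item $A$ is a symmetric matrix with $\lambda(A)\in\Gamma_k$ and $S_{k,l}(A)=1$.
\end{itemize}
As in \cite{LB}, define $G>0$ by $DS_{k,l}(A)[H]=(k-l)\tr(GH)$, and put $|x|_A=(x^TG^{-1}x)^{1/2}$.

\begin{definition}\label{def:film}
A nonempty bounded set $Z\subset E$, relatively closed in $E$, is a \emph{$k$-film spanned by $\Omega$} if it cannot be touched from outside by a strictly $(k-1)$-convex hypersurface. That is, there are no $x\in Z$ and $C^2$ function $v$ near $x$ such that $v|_Z$ has a local maximum at $x$, $Dv(x)\ne0$, and $\{v=v(x)\}$, oriented by $Dv$, is strictly $(k-1)$-convex at $x$.
\end{definition}

The model is an $(n-k+1)$-dimensional minimal submanifold with boundary on $\partial\Omega$. Our conditions on the obstacle and on the source are the following.
\begin{itemize}
\item[(G)] $\partial\Omega$ is strictly $(k-1)$-convex and $\Omega$ spans no $k$-film.
\item[(L)] The linearized equation
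\begin{equation}\label{eq:lin}
(k-l)\tr(GD^2w)=g-1
\end{equation}
has a $C^2$ solution outside some ball with $Dw\to0$ at infinity.
\end{itemize}
For $0<\sigma<n$ we also use the Kato type condition
\[
\lim_{R\to\infty}\ \sup_{x\in\R^n}\int_{|y|>R}\frac{|g(y)-1|^2}{|x-y|^{n-\sigma}}\,dy=0.\tag{$\mathrm K_\sigma$}
\]
If $g=1+O(|x|^{-s})$ and $\sigma<2s$, splitting at $|x-y|=R$ bounds the integral by $CR^{\sigma-2s}$, so $(\mathrm K_\sigma)$ holds.

\begin{theorem}\label{thm:main}
Assume $(\mathrm K_1)$; for instance, $g=1+O(|x|^{-s})$ with $s>1/2$. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $\phi\in C^{q,\alpha}(\partial\Omega)$ and $b\in\R^n$, problem \eqref{eq:P} has a solution $u\in C^{q,\alpha}_{\rm loc}(\overline E)$ such that
\[
u-\tfrac12x^TAx-b\cdot x=o(|x|),\qquad Du-Ax\to b,\qquad D^2u\to A\qquad\text{as }|x|\to\infty.
\]
\item[(b)] For $\phi=0$, problem \eqref{eq:P} has a solution such that $Du-Ax$ converges at infinity.
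\item[(c)] Conditions \textup{(G)} and \textup{(L)} hold.
\end{enumerate}
\end{theorem}

The next theorem makes (G) and (L) explicit. By a \emph{minimal hypersurface spanned by $\Omega$} we mean the support of a nonzero stationary $(n-1)$-varifold in $E$ that is bounded, and is a smooth embedded hypersurface outside a closed set of dimension at most $n-8$. For $n\le7$ this is simply a nonempty bounded minimal hypersurface properly embedded in $E$.

\begin{theorem}\label{thm:explicit}
\leavevmode
\begin{enumerate}
\item[(i)] Every strictly star-shaped, strictly $(k-1)$-convex domain satisfies \textup{(G)}.
\item[(ii)] For $k=2$, condition \textup{(G)} holds if and only if $\partial\Omega$ is strictly mean convex and $\Omega$ spans no minimal hypersurface.
\item[(iii)] Let $m(r)=\max_{|x|_A=r}|g-1|$, and suppose that
\begin{equation}\label{eq:M}
\int_r^{2r}s\,m(s)^2\,ds\to0\qquad\text{as }r\to\infty,
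\end{equation}
as is the case when $g=1+o(|x|^{-1})$. Then $(\mathrm K_1)$ holds, and \textup{(L)} holds if and only if
\begin{equation}\label{eq:dipole}
\lim_{R\to\infty}\int_{E\cap\{|x|_A<R\}}\bigl(g(x)-1\bigr)\frac{x}{|x|_A^n}\,dx\quad\text{exists in }\R^n.
\end{equation}
\end{enumerate}
\end{theorem}

The existence proof rests on the following result, which assumes no rate for $g\to1$.

\begin{theorem}\label{thm:threshold}
Assume \textup{(G)}. Let $U$ be an admissible solution of $S_{k,l}(D^2U)=g$ outside some ball, with $D^2U\to A$. For every $\phi\in C^{q,\alpha}(\partial\Omega)$ there is $c_*\in\R$ with the following properties. For $c>c_*$, problem \eqref{eq:P} has a unique solution with $u-U\to c$ at infinity. This solution lies in $C^{q,\alpha}_{\rm loc}(\overline E)$ and satisfies $Du-DU\to0$ and $D^2u\to A$. For $c<c_*$ there is no solution with $u-U\to c$.
\end{theorem}

\begin{corollary}\label{cor}
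Assume \textup{(G)} and let $\phi\in C^{q,\alpha}(\partial\Omega)$.
\begin{enumerate}
\item[(i)] If $(\mathrm K_\sigma)$ holds for some $\sigma$, for instance if $g=1+O(|x|^{-s})$ with any $s>0$, then \eqref{eq:P} has a solution $u\in C^{q,\alpha}_{\rm loc}(\overline E)$ with $D^2u\to A$.
\item[(ii)] Suppose that $(\mathrm K_2)$ holds and that $w=o(|x|^2)$ solves \eqref{eq:lin} outside a ball. There is $c_*\in\R$ such that \eqref{eq:P} has a unique solution with $u-\frac12x^TAx-w\to c$ for $c>c_*$, and none for $c<c_*$. If $g=1+O(|x|^{-s})$ with $s>2$, the same holds with $b\cdot x$ in place of $w$, for every $b$.
\end{enumerate}
\end{corollary}

Theorems \ref{thm:main} and \ref{thm:explicit} contain \cite[Theorem~1.1]{LB}, in the nonlinear range $k\ge2$. Indeed, \eqref{eq:HA} implies \eqref{eq:M}. In \eqref{eq:dipole} the radial part of $g$ cancels by symmetry, and the rest converges absolutely as soon as $\int^\infty\varepsilon\,dr<\infty$. Thus a full power of $r$ can be dropped from the last condition in \eqref{eq:HA}.

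Appendix \ref{app:examples} shows that, for $k<n$, an obstacle satisfying (G) can have the homotopy type of any smooth bounded open subset of $\R^{n-k}$. It also shows that strict $(k-1)$-convexity alone is insufficient, and that the exponent $1/2$ in Theorem \ref{thm:main} is optimal for $l\ge1$. We do not decide the case $c=c_*$, and we do not pursue the higher-order expansions in \cite{LB}.

The proof has three ingredients. The first identifies the largest film with the part outside $\overline\Omega$ of a hull defined by admissible functions. The hull is modeled on the $p$-convex hulls of Harvey and Lawson \cite{HL}, and the argument on Rossi's local maximum principle \cite{Rossi}. Films are analogues of the local maximum sets of S\l odkowski \cite{Slod} and, for $k=2$, of White's $(n-1,0)$ sets \cite{White}. The second ingredient is an exact solution near infinity, found by a contraction in a space adapted to $(\mathrm K_\sigma)$. The third is an exhaustion argument that needs derivative estimates only far from the obstacle, where they follow from a small perturbation theorem. Regularity on the remaining bounded region then comes from existence and uniqueness for one bounded Dirichlet problem.

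Section \ref{sec:construction} constructs subsolutions and solves the truncated problems. Section \ref{sec:estimates} contains the uniform estimates, and Section \ref{sec:limit} passes to the limit and treats the asymptotics. Appendix \ref{app:minimal} proves Theorem \ref{thm:explicit}(ii), and Appendix \ref{app:examples} gives the examples.

\section{The concave operator and construction of global subsolutions}\label{sec:construction}

\subsection{The concave operator and the geometry of the obstacle}

Put
\[
\mathcal G=\{M:\lambda(M)\in\Gamma_k\},\qquad F=S_{k,l}^{1/(k-l)},\qquad f=g^{1/(k-l)},\qquad \rho(x)=|x|_A.
\]
The set $\mathcal G$ is an open convex cone, stable under addition of nonnegative matrices. On it $F$ is smooth, elliptic, concave and homogeneous of degree one, and $F$ extends continuously by zero to $\partial\mathcal G$; see \cite{CNS,Tr}. In particular, a solution of \eqref{eq:P} is admissible on $\overline E$. Also $DF(A)[H]=\tr(GH)$.

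A \emph{subsolution} is an admissible function with $F(D^2v)\ge f$. Convex combinations of subsolutions are subsolutions, and the comparison principle holds on bounded domains. Admissible solutions of $F(D^2v)=f$ are $C^{q,\alpha}$ in the interior \cite[Lemma~17.16]{GT}. We fix $\beta>0$ smaller than the H\"older exponent of $g$. By interpolation,
\begin{equation}\label{eq:small}
\|g-1\|_{C^\beta(B_1(x))}+\|f-1\|_{C^\beta(B_1(x))}\to0\qquad\text{as }|x|\to\infty.
\end{equation}

For a unit vector $\xi$ we have $S_j(M+t\xi\otimes\xi)=S_j(M)+tS_{j-1}(M|_{\xi^\perp})$. Since $S_1,\dots,S_k$ are elliptic on $\mathcal G$, it follows that
\begin{equation}\label{eq:rankone}
M+t\xi\otimes\xi\in\mathcal G\ \text{ for all large }t\quad\Longleftrightarrow\quad\lambda(M|_{\xi^\perp})\in\Gamma_{k-1}.
\end{equation}
Hence the regular level sets of an admissible function are strictly $(k-1)$-convex. Conversely, if a regular level set of $v$ is strictly $(k-1)$-convex at $x$, then $e^{tv}$ is admissible near $x$ for large $t$.

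We use the regularized maximum $\frac12(v_1+v_2+\theta(v_1-v_2))$, where $\theta$ is smooth, even and convex, and $\theta(s)=|s|$ outside a small interval. Its Hessian is a convex combination of $D^2v_1$ and $D^2v_2$ plus a nonnegative matrix. It therefore preserves admissibility and subsolutions. We call its use \emph{gluing} when, on each boundary piece of the region of overlap, the function to be continued is strictly the larger one.

\begin{lemma}\label{lem:film}
Let $Z\subset E$ be nonempty, bounded and relatively closed. Then $Z$ is a $k$-film if and only if no admissible function defined near a point of $Z$ has a local maximum on $Z$ at that point. If $Z$ is not a $k$-film, there are a closed ball $\overline B\subset E$ with center $x_0\in Z$ and an admissible quadratic polynomial $v$ such that
\begin{equation}\label{eq:peak}
v(x_0)=0,\qquad v<0\quad\text{on }(Z\cap\overline B)\setminus\{x_0\}.
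\end{equation}
\end{lemma}

\begin{proof}
If $v$ is as in Definition \ref{def:film}, then $e^{tv}$ is admissible near $x$ for large $t$, and has a local maximum on $Z$ there.

Conversely, suppose an admissible function has a local maximum on $Z$ at $x_0$; translate so that $x_0=0$. Subtracting a constant and $\epsilon|x|^2$ from its second-order Taylor polynomial gives \eqref{eq:peak}. We choose $\epsilon$ so that $M=D^2v$ is also invertible. If $Dv(0)\ne0$, then $Z$ is not a film. Otherwise $v=\frac12x^TMx$, and since $\tr M>0$ there are arbitrarily small $y$ with $v(y)>0$. For such $y$, the function $v(\cdot+y)$ is positive at $0$ and negative on $Z\cap\partial B$. Its maximum over $Z\cap\overline B$ is thus attained at some $z\in B$ with $z+y\ne0$. The gradient there is $M(z+y)\ne0$, so again $Z$ is not a film.
\end{proof}

\begin{proposition}\label{prop:geometry}
Condition \textup{(G)} holds if and only if there is $\psi\in C^2(\overline E)$, admissible on $\overline E$, with $\psi=0$ on $\partial\Omega$.
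\end{proposition}

\begin{proof}
\emph{Step 1. The existence of $\psi$ implies \textup{(G)}.} The tangential part of $D^2\psi$ on $\partial\Omega$ is $\psi_\nu$ times the second fundamental form. By \eqref{eq:rankone}, $\psi_\nu\kappa\in\Gamma_{k-1}$, where $\kappa$ is the vector of principal curvatures. As $k\ge2$, this gives $\psi_\nu\sum\kappa_i>0$. So $\psi_\nu$ has a constant sign on each component $\Sigma$ of $\partial\Omega$. Since $E$ is connected, $\nu$ points into the unbounded component of $\R^n\setminus\Sigma$. At a point of $\Sigma$ farthest from the origin, all $\kappa_i$ are therefore positive. Hence $\psi_\nu>0$ and $\kappa\in\Gamma_{k-1}$ on $\partial\Omega$.

Suppose that $Z$ is a film. The set $\overline Z\subset Z\cup\partial\Omega$ is compact, so Lemma \ref{lem:film} gives $\psi\le0$ on $Z$. But $\psi>0$ in $E$ near $\partial\Omega$. Thus $Z$ stays away from $\partial\Omega$ and is compact. Then $|x|^2$ attains its maximum on $Z$, contrary to Lemma \ref{lem:film}.

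\smallskip
\emph{Step 2. The hull.} Assume (G). Put $K=\overline\Omega$ and
\[
\widehat K=\{x:\ v(x)\le\max_Kv\ \text{ for all admissible }v\in C^\infty(\R^n)\}.
\]
This set is compact. Given a compact set $T$ disjoint from $\widehat K$ and numbers $N,\delta>0$, there is an admissible $w\in C^\infty(\R^n)$ with
\begin{equation}\label{eq:separate}
w<0\ \text{ on }K,\qquad w>N\ \text{ on }T,\qquad w\ge-\delta\ \text{ on }\R^n.
\end{equation}
Indeed, for each $x\in T$ some admissible function is negative on $K$ and larger than $N$ at $x$. Take a regularized maximum of finitely many of these and of $\epsilon|x|^2-\delta$, with $\epsilon$ small.

We claim that $Z=\widehat K\cap E$ is empty. Otherwise, since it is not a film, we have $B,x_0,v$ as in \eqref{eq:peak}. Choose $\delta>0$ with $v<-3\delta$ on $\widehat K\cap\partial B$. Apply \eqref{eq:separate} with $T=\partial B\cap\{v\ge-3\delta\}$ and $N>\delta+\max_{\overline B}v$. Then $w>v+\delta$ on all of $\partial B$. Gluing $v+\delta$ to $w$ in $B$ gives a smooth admissible function on $\R^n$ that is negative on $K$ and at least $\delta$ at $x_0$. This contradicts $x_0\in\widehat K$.

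\smallskip
\emph{Step 3. Construction of $\psi$.} Let $\varrho$ be a $C^2$ defining function of $\Omega$, positive in $E$. For large $t$, the function $\psi_0=e^{t\varrho}-1$ is admissible on a collar $\{x\in\overline E:\dist(x,K)\le d\}$. Since $\widehat K=K$, we can apply \eqref{eq:separate} with $T=\{\dist(\cdot,K)=d\}$ and $N>\max_T\psi_0$. Then $w<\psi_0=0$ on $\partial\Omega$ and $w>\psi_0$ on $T$. Gluing $\psi_0$ and $w$ in the collar gives $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}\textup{(i)}]
If $Z$ were a film, the Minkowski functional of $\Omega$ would attain its maximum $s>1$ over $\overline Z$ at a point of $Z$. The level set through that point is the dilate of $\partial\Omega$ by the factor $s$, and is strictly $(k-1)$-convex. This is impossible.
\end{proof}

\subsection{Exact solutions in the far field}\label{sec:far}

In this subsection we substitute $G^{1/2}x$ for $x$, so that $\rho$ becomes $|x|$. Condition $(\mathrm K_\sigma)$ is unaffected. Put $h=(g-1)/(k-l)$. In the new variables \eqref{eq:lin} reads $\Delta w=h$, and the equation for $W=u-\frac12x^TAx$ reads
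\begin{equation}\label{eq:W}
\Delta W+Q(D^2W)=h,
\end{equation}
where $Q$ is smooth near $0$, with $Q(0)=0$ and $DQ(0)=0$.

Let $\Gamma$ be the fundamental solution of $\Delta$. Let $\chi_R(x)=\chi(x/R)$, where $\chi$ is a smooth cutoff equal to $1$ on $B_1$ and to $0$ outside $B_2$. For scalar or matrix-valued functions set
\[
[\varphi]_\sigma^2=\sup_{x\in\R^n}\int_{\R^n}\frac{|\varphi(y)|^2}{|x-y|^{n-\sigma}}\,dy,\qquad
\|\varphi\|=\|\varphi\|_{C^\beta(\R^n)}+[\varphi]_\sigma.
\]
Let $X$ be the closure of $C^\beta_c(\R^n)$ in this norm. Every $\varphi\in X$ tends to zero at infinity and satisfies $[1_{\{|y|>R\}}\varphi]_\sigma\to0$. Multiplication by a bounded $C^\beta$ function is a bounded operator on $X$.

\begin{lemma}\label{lem:CZ}
For $\varphi\in C_c^\beta(\R^n)$ put $\mathcal T\varphi=D^2(\Gamma*\varphi)$. Then $[\mathcal T\varphi]_\sigma\le C[\varphi]_\sigma$, and $\mathcal T$ extends to a bounded operator on $X$. For each $\varphi\in X$ we have $\mathcal T\varphi=D^2W$ for some $W\in C^2(\R^n)$ with $\Delta W=\varphi$.
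\end{lemma}

\begin{proof}
Calder\'on--Zygmund operators are bounded on $L^2(|y|^a\,dy)$ for $-n<a<n$ \cite{Stein}. With $a=\sigma-n$, translation invariance gives the first inequality.

Fix $x$ and split $\varphi=\varphi_1+\varphi_2$, where $\varphi_1=\chi_2(\cdot-x)\varphi$. The Schauder estimate gives $\|\mathcal T\varphi_1\|_{C^\beta(B_1(x))}\le C\|\varphi\|_{C^\beta}$. By the Cauchy--Schwarz inequality,
\[
\|\mathcal T\varphi_2\|_{C^1(B_1(x))}\le C\int_{|y-x|>2}\frac{|\varphi(y)|}{|x-y|^n}\,dy\le C[\varphi]_\sigma\Bigl(\int_{|z|>2}|z|^{-n-\sigma}dz\Bigr)^{1/2}.
\]
Hence $\|\mathcal T\varphi\|\le C\|\varphi\|$. Since $\mathcal T\varphi$ and its gradient are $O(|x|^{-n})$, we have $\chi_R\mathcal T\varphi\to\mathcal T\varphi$ in norm, so $\mathcal T\varphi\in X$. The extension follows by density. The last assertion holds because a uniform limit of Hessians is a Hessian.
\end{proof}

\begin{lemma}\label{lem:potential}
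Let $\sigma\in\{1,2\}$, and let $p$ be locally H\"older continuous on $\R^n$ with $[1_{\{|y|>R\}}|p|^{1/2}]_\sigma\to0$. Then $\Delta z=p$ has a solution $z\in C^2(\R^n)$ with $D^{2-\sigma}z\to0$ at infinity.
\end{lemma}

\begin{proof}
Let $z_R=\Gamma*(\chi_Rp)$. Each $D^{2-\sigma}z_R$ tends to zero at infinity. Since $|D^{2-\sigma}\Gamma(y)|\le C|y|^{\sigma-n}$, these functions converge uniformly as $R\to\infty$. Take $z=\lim z_R$ if $\sigma=2$, and $z=\lim(z_R-z_R(0))$ if $\sigma=1$.
\end{proof}

We shall also use the following consequence of the expansion in spherical harmonics, valid because $n\ge3$.
\begin{equation}\label{eq:harmonic}
\begin{minipage}{0.85\textwidth}
A function that is harmonic outside a ball and is $o(|x|^2)$ is the sum of an affine function and a function that tends to zero together with its gradient.
\end{minipage}
\end{equation}

\begin{proposition}\label{prop:far}
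Assume $(\mathrm K_\sigma)$. Then $S_{k,l}(D^2U)=g$ has an admissible solution outside some ball with $D^2U\to A$. Moreover, in the original variables:
\begin{enumerate}
\item[(i)] if $\sigma=1$ and \textup{(L)} holds, we may arrange that $DU-Ax\to b$, for any given $b$;
\item[(ii)] if $\sigma=2$ and $w=o(|x|^2)$ solves \eqref{eq:lin} outside a ball, we may arrange that $U-\frac12x^TAx-w\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $h_R=(1-\chi_R)h$. By \eqref{eq:small} and $(\mathrm K_\sigma)$, $\|h_R\|\to0$ as $R\to\infty$. In particular $h_R\in X$, since $h_R-\chi_{R'}h_R=h_{R'}$ for $R'\ge2R$. For small $H_1,H_2\in X$, the identity
\[
Q(H_1)-Q(H_2)=\Bigl(\int_0^1DQ\bigl(H_2+t(H_1-H_2)\bigr)\,dt\Bigr)[H_1-H_2]
\]
shows that $Q(H_i)\in X$ and
\[
\|Q(H_1)-Q(H_2)\|\le C(\|H_1\|+\|H_2\|)\|H_1-H_2\|.
\]
For large $R$, the map $\varphi\mapsto h_R-Q(\mathcal T\varphi)$ is therefore a contraction of the ball $\{\|\varphi\|\le2\|h_R\|\}$ in $X$. By Lemma \ref{lem:CZ}, its fixed point gives $W\in C^2(\R^n)$ that solves \eqref{eq:W} for $|x|>2R$, with $D^2W\in X$ small. Adding $W$ to the quadratic part gives $U$.

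In cases (i) and (ii), apply Lemma \ref{lem:potential} to $p=Q(D^2W)$, which satisfies $|p|\le C|D^2W|^2$. Let $w$ be the function in (L) or in (ii), respectively. Then $W+z-w$ is harmonic outside a ball and is $o(|x|^2)$. By \eqref{eq:harmonic}, $DW$ converges in case (i), and $W-w$ is affine up to $o(1)$ in case (ii). Adding an affine function to $U$ finishes the proof.
\end{proof}

\subsection{Global subsolutions}

We return to the original variables. From here to the end of Section \ref{sec:exterior} we assume the hypotheses of Theorem \ref{thm:threshold}, and fix $\phi$.

Let $\eta$ be a function of one variable with
\begin{equation}\label{eq:eta}
\eta'>0,\qquad 0\le-r\eta''(r)/\eta'(r)\le3/2.
\end{equation}
Then $|D^2(\eta\circ\rho)|\le C\eta'/\rho$, and $\tr(GD^2(\eta\circ\rho))=\eta''+(n-1)\eta'/\rho\ge\eta'/(2\rho)$. Hence there is $\delta_1>0$, independent of $\eta$, such that
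\begin{equation}\label{eq:radial}
M\in\mathcal G\quad\text{and}\quad DF(M)[D^2(\eta\circ\rho)]\ge0\qquad\text{whenever }|M-A|\le2\delta_1.
\end{equation}
Fix $R_0$ such that $\overline\Omega\subset\{\rho<R_0\}$, $U$ is a solution near $\{\rho\ge R_0\}$, and $|D^2U-A|\le\delta_1$ there. Write $D_R=E\cap\{\rho<R\}$. Define
\[
\mathcal C=\{c\in\R:\ \text{some subsolution }\underline u_c\in C^2(\overline E)\text{ has }\underline u_c=\phi\text{ on }\partial\Omega\text{ and }\underline u_c-U\to c\}.
\]

\begin{proposition}\label{prop:sub}
The set $\mathcal C$ is an interval that contains all large numbers.
\end{proposition}

\begin{proof}
Convex combinations show that $\mathcal C$ is an interval. Let $\psi$ be given by Proposition \ref{prop:geometry}, and extend $\phi$ to a $C^2$ function on $\R^n$. By homogeneity, $v_1=\phi+t\psi$ is a subsolution on $\overline{D_{2R_0}}$ for large $t$.

As in \cite{LB,LeiLi}, we pass to the far field through an affine function of $\rho$. Choose $a>0$ and $d\in\R$ so that $U+a\rho+d$ is less than $v_1$ on $\{\rho=R_0\}$ and greater than $v_1$ on $\{\rho=2R_0\}$. Let $\mu:[0,\infty)\to[0,3/2]$ be smooth, with $\mu=0$ on $[0,1]$ and $\mu=3/2$ on $[2,\infty)$. For $L\ge2R_0$ put
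\[
\omega(s)=\exp\Bigl(-\int_0^s\frac{\mu(t)}t\,dt\Bigr),\qquad
\eta(r)=d+a\int_0^r\omega(s/L)\,ds,\qquad v_2=U+\eta\circ\rho.
\]
Then $\eta$ satisfies \eqref{eq:eta}. On $\{R_0\le\rho\le L\}$ we have $v_2=U+a\rho+d$, which is a subsolution because $\rho$ is convex. On $\{\rho\ge L\}$ we have $|D^2(\eta\circ\rho)|\le Ca/L\le\delta_1$ if $L$ is large. There \eqref{eq:radial} gives
\[
F(D^2v_2)-f=\int_0^1DF\bigl(D^2U+sD^2(\eta\circ\rho)\bigr)[D^2(\eta\circ\rho)]\,ds\ge0.
\]
Gluing $v_1$ and $v_2$ in $\{R_0\le\rho\le2R_0\}$ shows that $d+aL\int_0^\infty\omega\,ds\in\mathcal C$ for all large $L$. The integral is finite because $\omega(s)=Cs^{-3/2}$ for $s\ge2$.
\end{proof}

\subsection{Solvability on truncated domains}

We use Guan's theorem \cite[Theorem~1.1]{Guan} in the following form. \emph{Let $D\subset\R^n$ be a bounded $C^{q,\alpha}$ domain, let $f\in C^{q-2,\alpha}(\overline D)$ be positive, and let $\varphi\in C^{q,\alpha}(\partial D)$. If some subsolution in $C^2(\overline D)$ equals $\varphi$ on $\partial D$, then $F(D^2u)=f$ has a unique admissible solution $u\in C^{q,\alpha}(\overline D)$ with $u=\varphi$ on $\partial D$.} Guan states it for smooth $\partial D$. The estimates involve only four derivatives of the boundary, and the version with finite boundary regularity is also the one used in \cite[Appendix~C]{LB}.

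\begin{lemma}\label{lem:truncated}
Let $c\in\mathcal C$ and $R\ge2R_0$. Let $\varphi\in C^{q,\alpha}(\{\rho=R\})$ satisfy $\varphi>\underline u_c$. Then $F(D^2u)=f$ has a unique admissible solution $u\in C^{q,\alpha}(\overline{D_R})$ with $u=\phi$ on $\partial\Omega$ and $u=\varphi$ on $\{\rho=R\}$. Moreover, $u\ge\underline u_c$.
\end{lemma}

\begin{proof}
Extend $\varphi$ to a $C^2$ function on $\R^n$. For large $t$, the function $\varphi+t(\rho^2-R^2)$ is a subsolution on $\{R/2\le\rho\le R\}$. It lies below $\underline u_c$ on the inner boundary of this shell and above it on the outer boundary. Glue the two functions and apply Guan's theorem. The last assertion follows by comparison.
\end{proof}

\section{Uniform estimates on expanding domains}\label{sec:estimates}

\subsection{Comparison estimates}

\begin{lemma}\label{lem:C0}
There is $C_0\ge0$, depending only on $\phi$, $U$ and $R_0$, with the following property. Let $c\in\R$ and $R\ge2R_0$. Let $v\in C^2(\overline{D_R})$ be a subsolution with $v=\phi$ on $\partial\Omega$ and $v\le U+c$ on $\{\rho=R\}$. Then, with $c^-=\max\{-c,0\}$,
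\[
v\le U+c+(4C_0+c^-)(R_0/\rho)^{1/2}\qquad\text{on }\{R_0\le\rho\le R\}.
\]
\end{lemma}

\begin{proof}
Let $N=\max_{\{\rho=R_0\}}(v-U-c)^+$ and $\mathcal L=DF(D^2U)[D^2\,\cdot\,]$. Concavity gives $\mathcal L(v-U)\ge F(D^2v)-F(D^2U)\ge0$. Applying \eqref{eq:radial} to $\eta=-r^{-1/2}$ gives $\mathcal L\rho^{-1/2}\le0$. By the maximum principle,
\[
v-U-c\le N(R_0/\rho)^{1/2}\qquad\text{on }\{R_0\le\rho\le R\}.
\]
Since $v$ is subharmonic in $D_{2R_0}$, we also have
\[
\max_{\{\rho=R_0\}}v\le\max\Bigl\{\max\phi,\ \max_{\{\rho=2R_0\}}U+c+N/\sqrt2\Bigr\}.
\]
Thus $N\le C_0+\max\{-c,N/\sqrt2\}$, which implies $N\le4C_0+c^-$.
\end{proof}

\begin{lemma}\label{lem:cstar}
The number $c_*:=\inf\mathcal C$ is finite.
\end{lemma}

\begin{proof}
Let $c\in\mathcal C$ with $c<-1$, and write $v=\underline u_c$. Lemma \ref{lem:C0}, applied with $c+1$ and large $R$, gives $v\le C-|c|/4$ on $\{\rho=2R_0\}$. Let $h_0,h_1$ be harmonic in $D_{2R_0}$, with values $\phi,0$ on $\partial\Omega$ and $C,1$ on $\{\rho=2R_0\}$, respectively. Then $v\le h_0-|c|h_1/4$, with equality on $\partial\Omega$. Hence
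\[
v_\nu\le\partial_\nu h_0-\tfrac14|c|\,\partial_\nu h_1\qquad\text{on }\partial\Omega,
\]
and $\partial_\nu h_1>0$ by Hopf's lemma. On the other hand, \eqref{eq:rankone} shows that the tangential trace $\Delta_{\partial\Omega}\phi+v_\nu\sum\kappa_i$ of $D^2v$ is positive. Since $\sum\kappa_i>0$, this bounds $|c|$.
\end{proof}

\subsection{Hessian estimates near infinity}

We use Savin's small perturbation theorem \cite{Savin}, in the inhomogeneous form due to Fan \cite[Theorem~1.7]{Fan}. The special case we need is the following. \emph{Let $\widetilde F$ be a smooth, degenerate elliptic function on the symmetric matrices, uniformly elliptic near $0$, with $\widetilde F(0)=0$. There are $\delta_0,C>0$ such that every viscosity solution of $\widetilde F(D^2w)=\widetilde f$ in $B_1$ with $\|w\|_{L^\infty(B_1)}\le\delta_0$ and $\|\widetilde f\|_{C^\beta(B_1)}\le\delta_0$ satisfies $\|w\|_{C^{2,\beta}(B_{1/2})}\le C$.}

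\begin{lemma}\label{lem:savin}
There are $\delta_0,C>0$ such that the following holds for all large $|x|$. Let $v$ be an admissible solution of $F(D^2v)=f$ in $B_1(x)$. Suppose that $\delta:=\|v-P\|_{L^\infty(B_1(x))}\le\delta_0$ for a quadratic polynomial $P$ with $D^2P=A$. Then
\[
\|v-P\|_{C^{2,\beta}(B_{1/2}(x))}\le C,\qquad\|v-P\|_{C^2(B_{1/2}(x))}\le C\delta^{\beta/(2+\beta)}.
\]
\end{lemma}

\begin{proof}
Extend $F$ by zero outside $\mathcal G$. Let $\Theta$ be smooth and nondecreasing, with $\Theta=0$ near $0$ and $\Theta(t)=t$ for $t\ge1/2$. Then $\widetilde F(M)=\Theta(F(A+M))-1$ satisfies the hypotheses above, and $\widetilde F(D^2(v-P))=f-1$. The first estimate follows from \eqref{eq:small}, and the second by interpolation.
\end{proof}

Fix $c>c_*$. By Proposition \ref{prop:sub}, every $c'\in(c_*,c)$ belongs to $\mathcal C$. For large $R$, Lemma \ref{lem:truncated} therefore gives a unique admissible solution of
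\begin{equation}\label{eq:uR}
F(D^2u_R)=f\ \text{ in }D_R,\qquad u_R=\phi\ \text{ on }\partial\Omega,\qquad u_R=U+c\ \text{ on }\{\rho=R\}.
\end{equation}

\begin{proposition}\label{prop:estimates}
For each $\epsilon>0$ there is $r_\epsilon$ such that, whenever $\rho(x)\ge r_\epsilon$ and $B_1(x)\subset D_R$,
\[
|u_R-U-c|+|Du_R-DU|+|D^2u_R-A|\le\epsilon\ \text{ at }x,\qquad[D^2u_R]_{C^\beta(B_{1/2}(x))}\le C.
\]
The constant $C$ does not depend on $x$ or $R$.
\end{proposition}

\begin{proof}
Given $\delta>0$, choose $c'\in(c_*,c)$ with $c'>c-\delta/2$. Lemmas \ref{lem:truncated} and \ref{lem:C0} give, for all large $R$,
\[
\underline u_{c'}\le u_R\le U+c+C\rho^{-1/2}\qquad\text{on }\{R_0\le\rho\le R\}.
\]
So there is $r$ such that $|u_R-U-c|\le\delta$ on $\{r\le\rho\le R\}$ for all $R\ge r$. Let $P$ have Hessian $A$ and agree with $U+c$ to first order at $x$. Since $D^2U\to A$, we have $|u_R-P|\le2\delta$ on $B_1(x)$ once $\rho(x)$ is large. Apply Lemma \ref{lem:savin} with $\delta$ small.
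\end{proof}

\section{Exterior solutions, boundary regularity, and asymptotics}\label{sec:limit}

\subsection{Construction of the exterior solution}\label{sec:exterior}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $c_*$ be as in Lemma \ref{lem:cstar}. A solution is a subsolution, so there is none with $u-U\to c$ for $c<c_*$. Uniqueness follows by comparison on $D_R$, letting $R\to\infty$.

Let $c>c_*$, and let $u_R$ solve \eqref{eq:uR}. Put $R_1=r_{\delta_1}$. By Proposition \ref{prop:estimates}, a subsequence of $u_R$ converges in $C^2_{\rm loc}(\{\rho>R_1\})$ to a function $u_\infty$ with $|D^2u_\infty-A|\le\delta_1$. It is an admissible solution, hence locally $C^{q,\alpha}$, and
\[
u_\infty-U\to c,\qquad Du_\infty-DU\to0,\qquad D^2u_\infty\to A.
\]

It remains to extend $u_\infty$ to $\overline E$. Fix $c'\in(c_*,c)$, and choose $R_2>\max\{R_1,2R_0\}$ so that $u_\infty>\underline u_{c'}$ on $\{\rho=R_2\}$. Lemma \ref{lem:truncated} gives an admissible solution $\widetilde u\in C^{q,\alpha}(\overline{D_{R_2}})$ equal to $\phi$ on $\partial\Omega$ and to $u_\infty$ on $\{\rho=R_2\}$. By comparison, along the subsequence,
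\[
\sup_{D_{R_2}}|u_R-\widetilde u|\le\max_{\{\rho=R_2\}}|u_R-u_\infty|\to0.
\]
Thus $\widetilde u=u_\infty$ on the open shell $\{R_1<\rho<R_2\}$. Together they define the required solution in $C^{q,\alpha}_{\rm loc}(\overline E)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Combine Proposition \ref{prop:far} with Theorem \ref{thm:threshold}. If $g=1+O(|x|^{-s})$ with $s>2$, then $(\mathrm K_2)$ holds and the Newton potential of $h_R$ tends to zero. So \eqref{eq:lin} has a solution $w=b\cdot x+o(1)$ outside a ball.
\end{proof}

\subsection{Necessity of the linear condition}

\begin{proposition}\label{prop:necessity}
Assume $(\mathrm K_1)$. If $u$ is an admissible solution of $S_{k,l}(D^2u)=g$ outside a ball and $Du-Ax\to b$, then \textup{(L)} holds.
\end{proposition}

\begin{proof}
Put $W=u-\frac12x^TAx-b\cdot x$. Since $DW\to0$, the oscillation of $W$ on unit balls tends to zero. Lemma \ref{lem:savin} gives $D^2W\to0$.

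Now use the variables of Section \ref{sec:far}, so that $W$ solves \eqref{eq:W}. For large $R$ and $R'>2R$, let $\zeta=\chi_{R'}-\chi_R$. Since $|DW|\le C$ and $|W|\le C|x|$, the difference $D^2(\zeta W)-\zeta D^2W$ is bounded by $C/R$ on $B_{2R}\setminus B_R$ and by $C/R'$ on $B_{2R'}\setminus B_{R'}$. It vanishes elsewhere. Its seminorm $[\,\cdot\,]_1$ is therefore at most $CR^{-1/2}$. As $D^2(\zeta W)=\mathcal T\Delta(\zeta W)$, Lemma \ref{lem:CZ} and \eqref{eq:W} give
\[
[\zeta D^2W]_1\le C[\zeta\Delta W]_1+CR^{-1/2}
\le C[\zeta h]_1+C\sup_{|x|\ge R}|D^2W|\,[\zeta D^2W]_1+CR^{-1/2}.
\]
For large $R$ we absorb the middle term, which is finite. Letting $R'\to\infty$ yields
\[
[1_{\{|y|>2R\}}D^2W]_1\le C[1_{\{|y|>R\}}h]_1+CR^{-1/2}\to0.
\]
So Lemma \ref{lem:potential} applies to $p=(1-\chi_R)Q(D^2W)$ for a fixed large $R$. The function $w=W+z$ satisfies $\Delta w=h$ outside a ball, and $Dw\to0$.
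\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:far}(i) and Theorem \ref{thm:threshold} show that (c) implies (a); the first limit in (a) follows from the second. Clearly (a) implies (b). If $u$ is as in (b), then Proposition \ref{prop:geometry} with $\psi=u$ gives (G), and Proposition \ref{prop:necessity} gives (L).
\end{proof}

\subsection{The dipole criterion}

\begin{proof}[Proof of Theorem \ref{thm:explicit}\textup{(iii)}]
We use the variables of Section \ref{sec:far}, and cut off $h$ and $m$ so that they vanish near the origin. For $|x|=r$ put $J_r(s)=\int_{|y|=s}|x-y|^{1-n}\,dS_y$. Then
\[
J_r(s)\le C\min\{1,(s/r)^{n-1}\}\ \text{ for }s\notin[r/2,2r],\qquad
J_r(s)\le C\log\frac{4r}{|r-s|}\ \text{ for }s\in[r/2,2r].
\]
In particular $\int_{r/2}^{2r}J_r^2\,ds\le Cr$. By \eqref{eq:M} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dyadic}
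\int_r^{2r}m\,ds\to0,\qquad\int_{r/2}^{2r}mJ_r\,ds\to0,\qquad\int_r^\infty m^2\,ds\to0.
\end{equation}
Since $m$ is bounded, the last two limits give $\sup_r\int_R^\infty m^2J_r\,ds\to0$ as $R\to\infty$. This proves $(\mathrm K_1)$.

By \eqref{eq:dyadic}, $\int^\infty m(s)s^{-1}ds<\infty$. Hence
\[
w_0(x)=\int_{\R^n}\bigl(\Gamma(x-y)-\Gamma(-y)-D\Gamma(-y)\cdot x\bigr)h(y)\,dy
\]
is well defined and solves $\Delta w_0=h$. Differentiating and splitting the integral at $|y|=2r$, we find
\[
\Bigl|Dw_0(x)-\frac1{|\mathbb S^{n-1}|}\int_{|y|<2r}h(y)\frac y{|y|^n}\,dy\Bigr|
\le C\int_0^{2r}mJ_r\,ds+Cr\int_{2r}^\infty\frac{m(s)}s\,ds.
\]
The right side tends to zero, by \eqref{eq:dyadic} and summation over dyadic intervals. Thus $Dw_0=O(\log r)$, and $Dw_0$ converges at infinity exactly when \eqref{eq:dipole} holds.

If $Dw_0$ converges, subtracting a linear function from $w_0$ gives (L). Conversely, if $w$ is as in (L), then \eqref{eq:harmonic} applies to $w_0-w$ and shows that $Dw_0$ converges.
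\end{proof}

\appendix

\section{Films and minimal hypersurfaces}\label{app:minimal}

Theorem \ref{thm:explicit}(ii) follows from the proposition below. It is related to Spadaro's theorem \cite{Spadaro} that, for $n\le7$, the least barrier for minimal hypersurfaces containing a given set has minimal boundary away from that set. Our starting point is only the touching property in Definition \ref{def:film}.

\begin{proposition}
The set $\Omega$ spans a $2$-film if and only if it spans a minimal hypersurface.
\end{proposition}

\begin{proof}
Let $Z$ be a minimal hypersurface spanned by $\Omega$. If it were not a $2$-film, we would have $B,x_0,v$ as in \eqref{eq:peak}, with $v<-2\delta$ on $Z\cap\partial B$ for some $\delta>0$. Let $\theta$ be smooth, nondecreasing, and positive exactly on $(-\delta,\infty)$. The field $Y=\theta(v)Dv$ on $B$ vanishes near $Z\cap\partial B$, so it may be used in the first variation. On every hyperplane $\Pi$ we have $\operatorname{div}_\Pi Y\ge\theta(v)\tr(D^2v|_\Pi)$. By \eqref{eq:rankone} this is nonnegative, and positive near $x_0$. This contradicts stationarity.

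Conversely, let $Z$ be a $2$-film. For $0<\epsilon<1$, let $O_\epsilon$ be the open $\epsilon$-neighborhood of the compact set $\overline\Omega\cup Z$. Fix a ball $B\supset O_1$. Let $S=S_\epsilon$ minimize the perimeter $P$ among sets with $O_\epsilon\subset S\subset B$. Intersection with $B$ does not increase perimeter. So $S$ minimizes among all bounded sets containing $O_\epsilon$, and $P(S)\le P(B)$.

\smallskip
\emph{Step 1. Regularity.} We follow an idea of Barozzi and Massari \cite{BM}. Let $B'$ be a ball of radius $\epsilon$, and $T$ a bounded set of finite perimeter. The divergence theorem gives $P(T\cap B')\ge\frac n\epsilon|T\cap B'|$, while $P(B')=\frac n\epsilon|B'|$. Hence
\[
P(T\cup B')\le P(T)+P(B')-P(T\cap B')\le P(T)+\tfrac n\epsilon|B'\setminus T|.
\]
Now $O_\epsilon$ is a countable union of such balls. Iteration and lower semicontinuity give
\[
P(S)\le P(T\cup O_\epsilon)\le P(T)+\tfrac n\epsilon|O_\epsilon\setminus T|\le P(T)+\tfrac n\epsilon|S\triangle T|.
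\]
By the regularity theory for such almost minimizers \cite[Part~III]{Maggi}, we may take $S$ closed, with $\partial S$ a $C^{1,\gamma}$ hypersurface outside a closed set of dimension at most $n-8$. The generalized mean curvature $H$ of $\partial S$ is bounded. The regular part is therefore locally a $W^{2,p}$ graph for all $p<\infty$, and has a second-order Taylor expansion at almost every point. By minimality, $H\ge0$, and $H=0$ outside $\overline{O_\epsilon}$.

\smallskip
\emph{Step 2. Minimality.} Put $\Sigma_\epsilon=\partial S\cap\{\dist(\cdot,\overline\Omega)>\epsilon\}$. Suppose that $H(y)>0$ at a point $y\in\Sigma_\epsilon\cap\overline{O_\epsilon}$ of second-order differentiability. Then a smooth strictly mean convex hypersurface touches $S$ from outside at $y$. Choose $z\in Z$ with $|y-z|\le\epsilon$. Since $Z+(y-z)\subset\overline{O_\epsilon}\subset S$, the translate of this hypersurface by $z-y$ touches $Z$ from outside at $z$. This is impossible.

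Thus $H=0$ almost everywhere on $\Sigma_\epsilon$. So $\Sigma_\epsilon$ is stationary, and its regular part is smooth and two-sided. Outward variations show that the second variation is nonnegative on nonnegative test functions. It takes the same value on $\varphi$ and $|\varphi|$, so $\Sigma_\epsilon$ is stable.

\smallskip
\emph{Step 3. The limit.} We use the compactness theorem of Schoen and Simon \cite[Theorem~2]{SS}. It says that stable, two-sided, embedded minimal hypersurfaces with bounded area and $\mathcal H^{n-3}$-null singular sets subconverge to a stationary varifold whose support is smooth and embedded outside a closed set of dimension at most $n-8$. Apply it locally in $E$ to $\Sigma_\epsilon$ as $\epsilon\to0$. The limit is supported in $\overline B$.

Finally, fix a path in $E$ from a point of $Z$ to a point outside $\overline B$. It meets $\Sigma_\epsilon$ for every small $\epsilon$. By the monotonicity formula, the limit is nonzero.
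\end{proof}

\section{Examples}\label{app:examples}

\begin{example}[Obstacles that are not star-shaped]
Let $k<n$, and let $V\subset\R^{n-k}$ be any nonempty smooth bounded open set. Write $V=\{p<0\}$, where $p$ is smooth, $0$ is a regular value of $p$, and $p=|x''|^2$ for large $|x''|$. For $x=(x',x'')\in\R^k\times\R^{n-k}$ put
\[
\psi(x)=|x'|^2+\epsilon p(x''),\qquad\Omega=\{\psi<0\}.
\]
The vector with $k$ entries equal to $2$ and the others zero lies in $\Gamma_k$. So $\psi$ is admissible on $\R^n$ for small $\epsilon$. Moving $x'$ radially outward shows that $E$ is connected. By Proposition \ref{prop:geometry}, $\Omega$ satisfies (G). It deformation retracts onto $V$, and in particular may have any finite number of components.
\end{example}

\begin{example}[Strict $(k-1)$-convexity is insufficient]
Let $\Omega$ be the $\epsilon$-neighborhood in $\R^n$ of the unit sphere of $\R^{n-k+1}\times\{0\}$. Its boundary has $k-1$ principal curvatures equal to $1/\epsilon$, and the others are bounded. So it is strictly $(k-1)$-convex for small $\epsilon$. Iterating \eqref{eq:rankone} shows that a matrix in $\mathcal G$ has positive trace on every $(n-k+1)$-plane. By Lemma \ref{lem:film}, the disc of radius $1-\epsilon$ in $\R^{n-k+1}\times\{0\}$ is a $k$-film. By Proposition \ref{prop:geometry}, problem \eqref{eq:P} with $\phi=0$ has no solution, whatever the behavior at infinity.
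\end{example}

\begin{example}[The first angular mode]
Let $a>0$ and $g=1+x_1|x|^{-2}(\log|x|)^{-a}$ for large $|x|$. Condition \eqref{eq:HA} fails for every $a$, while \eqref{eq:M} holds. The limit \eqref{eq:dipole} exists exactly when $a>1$. If (G) holds, solutions with $Du-Ax\to b$ therefore exist if and only if $a>1$. The leading term of the source in the counterexample of \cite[Appendix~A]{LB} is the case $a=1$.
\end{example}

\begin{example}[The exponent $1/2$]
Let $l\ge1$, and use the variables of Section \ref{sec:far}. Put $W=|x|^{-1/2}\sin x_1$, and define $h$ for large $|x|$ by \eqref{eq:W}. The corresponding source $g=1+O(|x|^{-1/2})$ has bounded gradient, and we extend it to a smooth positive function. Since $DW\to0$ and $D^2W\to0$, Theorem \ref{thm:threshold} shows that statement (a) of Theorem \ref{thm:main} holds for every obstacle satisfying (G).

However, (L) fails. For $\xi\ne0$, the map $t\mapsto S_{k,l}(A+t\xi\otimes\xi)$ is an increasing quotient of affine functions, whose denominator is positive and strictly increasing. Its second derivative at $0$ is therefore negative. Hence, for some $c_0>0$,
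\[
Q(D^2W)=-c_0|x|^{-1}\sin^2x_1+O(|x|^{-3/2}).
\]
The integral of this function over $B_r\setminus B_R$, with $R$ fixed, is comparable to $-r^{n-1}$. If $w$ were as in (L), then $Q(D^2W)=\Delta(w-W)$, and the divergence theorem would make the same integral $o(r^{n-1})$. So Theorem \ref{thm:main} fails for $s=1/2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BJ} Bao and Jiang, work on the exterior Dirichlet problem for Hessian equations with admissible asymptotic matrices (2026), cited here as described in \cite{LB,LeiLi}.

\bibitem{BLL} J. Bao, H. Li, and Y.Y. Li, \emph{On the exterior Dirichlet problem for Hessian equations}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6183--6200.

\bibitem{BLZ} J. Bao, H. Li, and L. Zhang, \emph{Monge--Amp\`ere equation on exterior domains}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 39--63.

\bibitem{BM} E. Barozzi and U. Massari, \emph{Regularity of minimal boundaries with obstacles}, Rend. Sem. Mat. Univ. Padova \textbf{66} (1982), 129--135.

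\bibitem{CL} L. Caffarelli and Y.Y. Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. \textbf{56} (2003), 549--583.

\bibitem{CNS} L. Caffarelli, L. Nirenberg, and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{DBW} L. Dai, J. Bao, and B. Wang, \emph{Solvability of Hessian quotient equations in exterior domains}, Canad. J. Math. (2025).

\bibitem{Fan} Z. Fan, \emph{A generalization of Savin's small perturbation theorem for fully nonlinear elliptic equations and applications}, arXiv:2509.01138.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Guan} B. Guan, \emph{The Dirichlet problem for fully nonlinear elliptic equations on Riemannian manifolds}, Adv. Math. \textbf{415} (2023); arXiv:1403.2133.

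\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. \textbf{62} (2013), 149--169.

\bibitem{JLL} T. Jiang, H. Li, and X. Li, \emph{The Dirichlet problem for Hessian quotient equations on exterior domains} (2022).

\bibitem{LeiLi} Y. Lei and Z. Li, \emph{The exterior Dirichlet problem for special Lagrangian equations}, arXiv:2609.03397.

\bibitem{LiLi} D. Li and Z. Li, \emph{On the exterior Dirichlet problem for Hessian quotient equations}, J. Differential Equations \textbf{264} (2018), 6633--6662.

\bibitem{LiLu} Y.Y. Li and S. Lu, \emph{Existence and nonexistence to exterior Dirichlet problem for Monge--Amp\`ere equation}, Calc. Var. Partial Differential Equations \textbf{57} (2018); arXiv:1804.00239.

\bibitem{LX} Y.Y. Li and L. Xiao, \emph{Exterior Dirichlet problem for Hessian equations on a non-convex ring}, arXiv:2507.08993.

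\bibitem{LB} Y. Liao and J. Bao, \emph{Existence of classical solutions to the exterior Dirichlet problem for Hessian quotient equations}, arXiv:2608.12744.

\bibitem{LiuBao} Z. Liu and J. Bao, \emph{Asymptotic behavior of solutions to the Monge--Amp\`ere equations with slow convergence rate at infinity}, arXiv:2202.06461.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Rossi} H. Rossi, \emph{The local maximum modulus principle}, Ann. of Math. \textbf{72} (1960), 1--11.

\bibitem{Savin} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{SS} R. Schoen and L. Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. \textbf{34} (1981), 741--797.

\bibitem{Slod} Z. S\l odkowski, \emph{Local maximum property and $q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl. \textbf{115} (1986), 105--130.

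\bibitem{Spadaro} E. Spadaro, \emph{Mean-convex sets and minimal barriers}, arXiv:1112.4288.

\bibitem{Stein} E. M. Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. \textbf{8} (1957), 250--254.

\bibitem{Tr} N. S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta Math. \textbf{175} (1995), 151--164.

\bibitem{White} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. \textbf{102} (2016), 501--535.

\end{thebibliography}

\end{document}
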